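\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hol}{\mathcal{H}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Uniqueness of stabilizing forms]{Uniqueness of Stabilizing Forms for Anosov Hamiltonian Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\Sigma,\omega)$ be an Anosov Hamiltonian structure on a closed $5$-manifold, with stabilizing form $\lambda$. We prove that every continuous exact $2$-form invariant under the Reeb flow is a constant multiple of $d\lambda$. Nothing is assumed about the topology of $\Sigma$, the rank of $d\lambda$, pinching, or the regularity of the weak bundles. It follows that every Anosov symplectomorphism of a closed $4$-manifold is symplecto-rigid, which proves a conjecture of Gogolev and Rodriguez Hertz in dimension four. For $1/2$-pinched flows whose stabilizing form is contact or closed, we prove the corresponding statement for $C^1$ forms in every dimension.
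\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected oriented $(2n-1)$-manifold carrying a \emph{Hamiltonian structure}, that is, a closed $2$-form $\omega$ with $\omega^{n-1}$ nowhere zero. A $1$-form $\lambda$ \emph{stabilizes} $\omega$ if $\lambda\wedge\omega^{n-1}>0$ and $\ker\omega\subseteq\ker d\lambda$, and the structure is \emph{stable} if such a form exists. The \emph{Reeb field} of $\lambda$ is the section $F$ of $\ker\omega$ with $\lambda(F)=1$. There are two basic examples. The structure is of \emph{contact type} if one can take $d\lambda=\omega$. At the other extreme, the mapping torus of a symplectomorphism is stabilized by the closed form $dt$.

The structure is \emph{Anosov} if the flow $\phi_t$ of a vector field spanning $\ker\omega$ is Anosov. We write $E^s,E^u$ for the strong bundles, and $E^+=\ker\omega\oplus E^s$ and $E^-=\ker\omega\oplus E^u$ for the weak ones. The flow is \emph{$1/2$-pinched} if there are constants $C>0$ and $0<a\le A<2a$ such that
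\[
C^{-1}e^{-At}|\xi|\le |d\phi_{\pm t}(\xi)|\le Ce^{-at}|\xi|\qquad (t\ge0),
\]
with the plus sign for $\xi\in E^s$ and the minus sign for $\xi\in E^u$. The structure is $1/2$-pinched if this holds for some choice of the vector field. Everything is of class $C^\infty$ unless we say otherwise.

Stability is the standard hypothesis behind compactness in Symplectic Field Theory and Rabinowitz Floer homology, so one would like to know when it holds. Merry and Paternain \cite{MP}, extending \cite{CFP}, showed that an Anosov magnetic energy level over a manifold admitting negative curvature is stable only if it is of contact type. They assume $n\geq3$, with $C^1$ weak bundles for odd $n$ and $1/2$-pinching for even $n$. Their proof uses the action of the fundamental group on the sphere at infinity.

The problem underlying their theorem makes sense on any $\Sigma$. If $\lambda$ stabilizes $\omega$, then $d\lambda$ is an exact invariant $2$-form. Conversely, if $\beta$ is smooth and $d\beta$ is invariant, then $\lambda+\varepsilon\beta$ is again a stabilizing form for small $\varepsilon$. So the problem is to find all exact invariant $2$-forms. Our main result solves it for stable structures in dimension five, even among continuous forms. (A continuous form is called closed or exact if it is so as a current.)

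\medskip
\noindent\textbf{Theorem A.} \emph{Let $(\Sigma,\omega)$ be an Anosov Hamiltonian structure on a closed connected $5$-manifold, stabilized by $\lambda$. Then every continuous exact $2$-form invariant under the Reeb flow is a constant multiple of $d\lambda$.}
\medskip

Gogolev and Rodriguez Hertz call a symplectomorphism \emph{symplecto-rigid} if it preserves no nonzero continuous exact $2$-form. This property forces $C^1$ conjugacies homotopic to the identity to be symplectic. They conjecture that every Anosov symplectomorphism has it \cite[Conjecture 1.1]{GRH}.

\medskip
\noindent\textbf{Corollary B.}
\begin{enumerate}
\item \emph{Every Anosov symplectomorphism of a closed $4$-manifold is symplecto-rigid.}
\item \emph{If $\Phi$ is a $C^1$ diffeomorphism of closed connected $5$-manifolds which is an orbit equivalence between the Anosov Reeb flows of contact forms $\lambda_1$ and $\lambda_2$, then $\Phi^*d\lambda_2$ is a constant multiple of $d\lambda_1$.}
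\item \emph{An Anosov Hamiltonian structure on a closed connected $5$-manifold with $\omega$ exact is stable if and only if it is of contact type for one of the two orientations.}
\end{enumerate}
\medskip

The conjecture was previously known for automorphisms of nilmanifolds \cite{Fang}, for $C^1$-small perturbations of automorphisms of $\mathbb T^4$, and for a residual set of Anosov symplectomorphisms \cite{GRH}. Combined with the bootstrap theorem of \cite{GRH}, part (1) shows that a $C^1$ conjugacy homotopic to the identity between two Anosov symplectomorphisms of $(M^4,\omega)$ which are $2$-pinched in their sense is of class $C^\infty$.

Invariant $2$-forms of geodesic flows were studied by Kanai \cite{Kanai} under pinching and by Hamenst\"adt \cite{Ham} when the splitting is $C^1$. For \emph{smooth} forms and \emph{contact} $\lambda$, Theorem A goes back to Hamenst\"adt \cite{Ham}; see also \cite{CDDP}. Part (3) of the corollary is only a short step from that case. What is new in Theorem A is that $\lambda$ need not be contact and that the forms need only be continuous. Both features are needed for part (1).

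In higher dimensions we obtain the following.

\medskip
\noindent\textbf{Theorem C.} \emph{Let $(\Sigma,\omega)$ be an Anosov Hamiltonian structure of any dimension, stabilized by $\lambda$. Assume one of the following:}
\begin{itemize}
\item \emph{$\lambda$ is a contact form and $(\Sigma,\omega)$ is $1/2$-pinched;}
\item \emph{$\lambda$ is closed and its Reeb flow is $1/2$-pinched.}
\end{itemize}
\emph{Then every exact invariant $2$-form of class $C^1$ is a constant multiple of $d\lambda$. Moreover, every stable $1/2$-pinched Hamiltonian structure with $\omega$ exact is of contact type for one of the two orientations. Likewise, an Anosov symplectomorphism with $1/2$-pinched suspension preserves no nonzero exact $2$-form of class $C^1$.}
\medskip

We have not been able to remove the pinching from Theorem C, and the conjecture of Gogolev and Rodriguez Hertz remains open in dimensions six and higher. Nor do we classify the stable structures with $\omega$ non-exact.

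The proof of Theorem A has three steps. Stokes' theorem reduces it to the case of a form represented by a nilpotent endomorphism $N$. This reduction appears in \cite{Ham,GRH}. A priori $N$ could vanish on a complicated invariant set, over which the flow is far from conformal. In Section \ref{sec:fol} we show that this cannot happen and that holonomy preserves $N$. The key estimate is a summation over dynamical scales, in the spirit of Ghys \cite{Ghys}. Since there is no sphere at infinity, Section \ref{sec:rect} replaces the North--South argument of \cite{MP} by a study of large rectangles with sides on stable and unstable leaves.

\section{Preliminaries on invariant forms and holonomy}\label{sec:prelim}

From now on $(\Sigma,\omega)$ is Anosov, $\lambda$ stabilizes it, and $\phi_t$ is the Reeb flow. Then $\ker\lambda=E^s\oplus E^u$. The flow preserves the volume $\lambda\wedge\omega^{n-1}$, so it is ergodic and transitive, periodic points are dense, and every weak leaf is dense. We denote the strong leaves by $W^s,W^u$ and the weak stable and unstable leaves by $W^+,W^-$. They are uniformly smooth and vary continuously in every $C^k$ topology. For these standard facts see \cite{Anosov,FH}.

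We fix an adapted metric, so that for $t\ge0$ the map $\phi_t$ multiplies unstable lengths, and $\phi_{-t}$ multiplies stable lengths, by a factor between $e^{\mu t}$ and $e^{\mu't}$, where $0<\mu\le\mu'$. The letters $c,C$ denote positive constants which may change from line to line, and $x\approx y$ means $cy\le x\le Cy$.

\subsection*{Invariant forms}

Let $\tau$ be a continuous invariant $2$-form. Letting $t\to\pm\infty$ in $\phi_t^*\tau=\tau$ shows that $i_F\tau=0$ and that $\tau$ restricts to zero on $E^+$ and on $E^-$. Hence
\[
\tau(\xi,\eta)=\omega(N\xi,\eta)
\]
for a continuous endomorphism $N=N^s\oplus N^u$ of $E^s\oplus E^u$ commuting with $d\phi_t$. The map $N^s$ is the transpose of $N^u$ with respect to $\omega$. We write $L=L^s\oplus L^u$ for the endomorphism corresponding to $d\lambda$.

A continuous exact form has a continuous primitive, by elliptic regularity. By regularization, the two can be approximated uniformly by a smooth form and its differential. So Stokes' theorem applies to them, on $\Sigma$ and on $C^1$ chains.

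\begin{lem}\label{lem:nil}
Suppose that $\tau=d\beta$ is invariant and that $\int_\Sigma\beta\wedge\omega^{n-1}=0$. Then $N$ is nilpotent and $\tr(N^uL^u)=0$.
\end{lem}

\begin{proof}
Let $\eta$ be a product of $n-2$ factors chosen from $\omega$, $\tau$ and $d\lambda$. By transitivity, $\tau\wedge\eta$ and $d\lambda\wedge\eta$ are constant multiples of $\omega^{n-1}$. Therefore
\[
\int_\Sigma\lambda\wedge\tau\wedge\eta=\int_\Sigma\beta\wedge d\lambda\wedge\eta=0,
\]
and so $\tau\wedge\eta=0$. In particular $(\omega+s\tau)^{n-1}=\omega^{n-1}$, that is, $\det(\mathrm{Id}+sN^u)=1$ for all $s$. Thus $N$ is nilpotent. For $n=2$ this means $N=0$. For $n\ge3$ the identity $\tau\wedge d\lambda\wedge\omega^{n-3}=0$ says that $\tr(N^uL^u)=\tr N^u\,\tr L^u=0$.
\end{proof}

The normalization in the lemma can always be achieved by subtracting a constant multiple of $\lambda$ from $\beta$.

\subsection*{Holonomy}

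Given a path from $z$ to $z'$ in a weak stable leaf, sliding along weak stable leaves defines a homeomorphism $\Hol$ from a neighbourhood of $z$ in $W^u(z)$ to a neighbourhood of $z'$ in $W^u(z')$. We call it a \emph{stable holonomy}. It satisfies
\[
\Hol(x)\in W^s(\phi_{\sigma(x)}x),
\]
where the \emph{time shift} $\sigma(x)$ is the integral of $\lambda$ along the sliding path. Unstable holonomies are defined in the same way. Let $J_t$ be the Jacobian of $d\phi_t|E^u$. We use three classical results.

\begin{enumerate}
\item[(H1)] Stable holonomies along paths of bounded length are absolutely continuous, with Jacobians bounded above and below, and $J_t(x)\approx J_t(\Hol x)$ for $t\ge0$. Also $J_{-t}(x)\approx J_{-t}(y)$ for $t\geq 0$ when $x,y$ lie in an unstable disc of radius one \cite{Anosov,FH}.
\item[(H2)] The strong unstable leaves carry \emph{Margulis measures} $m$. These give unit discs a mass bounded above and below, and satisfy
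\[
m(\phi_tQ)=e^{ht}m(Q),\qquad m(\Hol Q)=\int_Qe^{h\sigma}\,dm,
\]
where $h>0$ is the topological entropy \cite{Margulis,FH}. In particular, for $r\ge2$ a disc of radius $r$ has mass at most $r^C$, and a disc of radius $1/r$ has mass at least $r^{-C}$.
\item[(H3)] If for some $t>0$ we have $\|d\phi_t|E^s\|\,\|d\phi_t|E^u\|\,\|(d\phi_t|E^u)^{-1}\|<1$ at every point, then $E^+$ is of class $C^1$. The same holds for $E^-$ with time reversed \cite{HPS,Has}.
\end{enumerate}

If the weak bundles are $C^1$, then so are the holonomies, and so are the strong bundles $E^\pm\cap\ker\lambda$. The derivative of a holonomy is called \emph{holonomy transport}. Along a path in a strong leaf it depends only on the endpoints.

\begin{defn}
A continuous invariant $2$-form $\tau$ is \emph{parallel} if the weak bundles are $C^1$, the map $N^u$ commutes with stable holonomy transport, and $N^s$ commutes with unstable holonomy transport.
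\end{defn}

\section{Constructing the invariant foliation}\label{sec:fol}

In this section $\dim\Sigma=5$, and $\tau$ is a continuous invariant $2$-form for which $N$ is nilpotent and not identically zero. We prove the following.

\begin{thm}\label{thm:parallel}
The endomorphism $N$ vanishes nowhere, and $\tau$ is parallel.
\end{thm}

We work on the unstable side and write $N$ for $N^u$. The stable side follows by reversing time.

\subsection*{Special leaves}

Fix a periodic point $p$ with $N(p)\ne0$. We call a strong unstable leaf \emph{special} if it lies in $W^-(p)$. The union of the special leaves is dense in $\Sigma$.

\begin{lem}\label{lem:coord}
Every special leaf has global smooth coordinates $(s,H)\in\R^2$ in which $N\partial_H=\partial_s$ and $N\partial_s=0$.
\end{lem}

\begin{proof}
It suffices to treat $W^u(p)$ and push the coordinates forward by the flow. The derivative at $p$ of the return map commutes with $N_0:=N(p)$. So it has the form $\Lambda(\mathrm{Id}+bN_0)$ with $|\Lambda|>1$. There are no resonances, and by Sternberg's theorem \cite{St} the return map is smoothly conjugate to this linear map on all of $W^u(p)$. Choose linear coordinates in which $N_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

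Conjugation by $\mathrm{Id}+bN_0$ does not change the lower left entry of a matrix. So the lower left entry of $N(x)$ is constant along orbits of the return map, and by continuity at $p$ it is zero. Since $N(x)$ is nilpotent, it is a multiple of $N_0$. The multiple is again constant along orbits, so it equals $1$.
\end{proof}

We call the level sets of $H$ \emph{lines}. We may multiply both coordinates by the same constant. Let $\varrho$ be the density of $|ds\wedge dH|$ with respect to Riemannian area. Since $N\xi=dH(\xi)\partial_s$, we have
\begin{equation}\label{eq:weights}
|dH(\xi)|^2=\varrho\,|N\xi\wedge\xi|,\qquad |\partial_s|^2=|N|/\varrho,
\end{equation}
where $|N|$ is the operator norm. For the coordinates pushed forward by the flow, $\varrho(\phi_tx)=\varrho(x)/J_t(x)$. Letting $t\to-\infty$ and using (H1), we see that $\varrho$ varies by a uniformly bounded factor on unit discs.

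The point of \eqref{eq:weights} is that distances along the lines and across the lines are rescaled by the same factor $\varrho^{1/2}$.

\begin{lem}\label{lem:lines}
A stable holonomy $\Hol$ between discs in special leaves maps segments of lines into lines.
\end{lem}

\begin{proof}
Let $\gamma$ be a compact segment of a line, and let $H'$ be the second coordinate on the target. Fix a small $\delta>0$. For large $T$, cut $\gamma$ into arcs $\gamma_j$ such that $\phi_T\gamma_j$ has length between $\delta$ and $2\delta$. Pick $x_j\in\gamma_j$ and put $r_j=J_T(x_j)^{-1/2}$. On $\phi_T\gamma_j$ we have $\varrho\approx r_j^2$. Since $|N|$ is bounded, \eqref{eq:weights} shows that the $s$-length of $\gamma_j$ is at least $cr_j$. Hence
\begin{equation}\label{eq:sum}
\sum_jr_j\le C,
\end{equation}
with $C$ independent of $T$.

Put $T_j=T-\sigma(x_j)$. The distance between $\phi_Tx_j$ and $\phi_{T_j}\Hol x_j$ tends to zero as $T\to\infty$, uniformly in $j$. So the unstable discs of radius $3\delta$ about these two points become $C^1$-close, and the holonomy between them moves points by $o(1)$. The endpoints of $\phi_{T_j}\Hol\gamma_j$ can therefore be joined, within their leaf, by a curve $C^1$-close to $\phi_T\gamma_j$ together with two arcs of length $o(1)$.

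Now $N$ is uniformly continuous and kills the tangent of $\phi_T\gamma_j$. So $|N\xi\wedge\xi|=o(1)$ for the unit tangent $\xi$ of the nearby curve. By (H1) the density on the second disc is also $\approx r_j^2$. By \eqref{eq:weights}, the values of $H'$ at the endpoints of $\Hol\gamma_j$ differ by $o(1)r_j$. Summing over $j$, using \eqref{eq:sum} and letting $T\to\infty$, we find that $H'$ takes the same value at the two ends of $\Hol\gamma$.
\end{proof}

\subsection*{Excluding zeros}

\begin{lem}\label{lem:smooth}
The endomorphism $N$ is uniformly $C^2$ along strong unstable leaves, and $|N|^{1/2}$ is uniformly Lipschitz along special leaves.
\end{lem}

\begin{proof}
For $z$ in a special leaf, let $\|N\|_{k,z}$ be the $C^k$ norm of $N$ in a leaf chart of fixed size about $z$, the charts being chosen with uniform bounds. It is finite by Lemma \ref{lem:coord}. With $g=\phi_{-T}$ we have $N=(dg)^{-1}(N\circ g)\,dg$. Differentiating $k$ times, and separating the term in which all derivatives fall on $N$, gives
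\[
\|N\|_{k,z}\le C_ke^{(\mu'-k\mu)T}\|N\|_{k,gz}+C_{k,T}\|N\|_{k-1,gz}.
\]
Fix $k>\max(2,\mu'/\mu)$ and then a large $T$. Since $N$ is bounded, interpolation yields
\[
\|N\|_{k,z}\le\tfrac12\|N\|_{k,gz}+C.
\]
The points $g^jz$ approach the orbit of $p$ within $W^-(p)$, where the norms are bounded. Iterating the inequality gives $\|N\|_{k,z}\le2C$. Special leaves are dense, so the first assertion follows from the Arzel\`a--Ascoli theorem.

In an orthonormal frame a nilpotent $2\times2$ matrix satisfies $|N|=|N_{12}-N_{21}|$. So on special leaves $|N|$ is a positive function with uniformly bounded $C^2$ norm. The square root of such a function is uniformly Lipschitz.
\end{proof}

\begin{lem}\label{lem:nonzero}
The function $|N|$ is bounded away from zero.
\end{lem}

\begin{proof}
Fix a disc $D_0$ about $p$ in $W^u(p)$. Weak stable leaves are dense and $\Sigma$ is compact. So there is $\delta>0$ such that the unstable disc $D$ of radius $\delta$ about any point $z$ is mapped into $D_0$ by a stable holonomy $\Hol$ along paths of uniformly bounded length. Let $z$ lie in a special leaf, and scale the coordinates so that $\varrho(z)=1$. All constants below are independent of $z$.

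By Lemma \ref{lem:lines}, on small coordinate rectangles in $D$ we can write
\[
\Hol(s,H)=(S(s,H),G(H)),
\]
with $G$ monotone. By (H1), $\Hol$ changes the measure $ds\,dH$ by a bounded factor. Fubini's theorem then shows that $G$ maps null sets to null sets. Hence $G$ is absolutely continuous.

We claim that $|G'|\le C$ almost everywhere. By ergodicity and (H1), for almost every $x\in D$ there are arbitrarily large $T$ with $|N(\phi_Tx)|\ge\frac12\max|N|$. For such a $T$ take an arc of a fixed small length which starts at $\phi_Tx$ and is orthogonal to the lines. Put $r=J_T(x)^{-1/2}$. By \eqref{eq:weights}, the coordinate $H$ changes by an amount $\approx r$ along the pull-back of this arc to $D$. As in the proof of Lemma \ref{lem:lines}, the function $G\circ H$ changes along it by at most $Cr$. Since $r\to0$, the claim follows. Thus $G$ is $C$-Lipschitz.

Compare the areas of $[s_1,s_2]\times[H,H+\varepsilon]$ and of its image, and let $\varepsilon\to0$. This gives
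\[
|s_2-s_1|\le C\,|S(s_2,H)-S(s_1,H)|.
\]
The function $S$ is monotone along segments of lines, and it is bounded because $D_0$ is fixed. So every segment of a line in $D$ has $s$-length at most $C$. Apply this to a segment of Riemannian length $\delta$ starting at $z$. By \eqref{eq:weights} and Lemma \ref{lem:smooth},
\[
\int_0^\delta\frac{d\ell}{|N(z)|^{1/2}+C\ell}\le C.
\]
This bounds $|N(z)|$ from below for a dense set of $z$, and hence for all $z$.
\end{proof}

\subsection*{Shear}

We now have a continuous line field $I^u=\ker N^u=\im N^u$, which is uniformly $C^2$ along unstable leaves. Its integral curves depend continuously on the leaf. So by Lemma \ref{lem:lines} and density, they are preserved by \emph{all} stable holonomies. We define $I^s\subset E^s$ in the same way.

Let $w\in E^u$ be a unit vector orthogonal to $I^u$. The frames $(Nw,w)$ are defined up to sign and have uniformly bounded distortion. In these frames, an isomorphism $E^u(z)\to E^u(z')$ commuting with $N$ is a scalar multiple of $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. We call $b$ its \emph{shear}. Shears add under composition, so the shear of $d\phi_t$ is $O(1+|t|)$.

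\begin{proof}[Proof of Theorem \ref{thm:parallel}]
The first assertion is Lemma \ref{lem:nonzero}. The bound on the shear gives
\[
\|d\phi_t|E^u\|\,\|(d\phi_t|E^u)^{-1}\|\le C(1+|t|)^2,
\]
and likewise for $E^s$. By (H3) the weak bundles are $C^1$. A stable holonomy transport $P:E^u(z)\to E^u(z')$ preserves $I^u$, so $NP=\kappa PN$ for some scalar $\kappa$. This scalar is unchanged if we move $z$ or $z'$ by the flow. By doing so we can make the sliding path arbitrarily short, and then $P$ is close to the identity. Since $N$ is continuous and nowhere zero, $\kappa=1$.
\end{proof}

A path of length at most $r$ in a strong leaf becomes short after a time $O(\log r)$. We record the consequence:
\begin{equation}\label{eq:shear}
\text{holonomy transport along such a path has shear }O(\log r)\qquad(r\ge2).
\end{equation}

\section{Large rectangles}\label{sec:rect}

In this section the dimension is arbitrary unless we say otherwise. We assume throughout that $\tau$ is closed and parallel, and that $N$ is nilpotent and nonzero.

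\subsection*{Rectangles and affine charts}

\begin{defn}
A \emph{rectangle} is a $C^1$ map $R:[0,u_0]\times[0,v_0]\to\Sigma$ with $\partial_uR\in E^u$, $\partial_vR\in E^+$ and $\partial_vR(0,v)\in E^s$. The curves $R(\cdot,v)$ are its \emph{horizontals} and the curves $R(u,\cdot)$ its \emph{verticals}. The curves $R(\cdot,0)$ and $R(0,\cdot)$ are its \emph{base sides}.
\end{defn}

A rectangle is determined by its base sides. The field $\partial_uR$ is carried along verticals by holonomy transport, and so is the $E^s$-component of $\partial_vR$ along horizontals. By Stokes' theorem, the time shift along the last vertical is $\int_Rd\lambda$. If $\eta$ is a closed invariant $2$-form, then $\int_R\eta$ is unchanged when we deform $R$ by a homotopy of the horizontal base side with fixed endpoints, because $\eta$ vanishes on weak leaves.

A rectangle with prescribed base sides need not exist. We use the following criterion.
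\begin{equation}\label{eq:cont}
\parbox{0.85\textwidth}{If $R$ exists for $v<v_1$ and each horizontal stays within a uniformly bounded leaf distance of its initial point, then $R$ extends beyond $v_1$.}
\end{equation}
Indeed, after applying $\phi_{-T}$ for a large $T$ all the horizontals lie in small discs, and the local product structure applies. The same holds for the holonomy of a compact disc.

For $z\in\Sigma$ define $\psi_z:W^u(z)\to E^s(z)^*$ by
\[
\psi_z(x)\xi=\int_\gamma\omega(\dot\gamma(u),\xi(u))\,du,
\]
where $\gamma$ is a path from $z$ to $x$ in $W^u(z)$ and $\xi(u)$ is the holonomy transport of $\xi$. This is the derivative at $v_0=0$ of the $\omega$-area of a rectangle on $\gamma$ whose vertical base side starts in the direction $\xi$. So it does not depend on $\gamma$. These maps are the affine charts of the Kanai connection; compare \cite{MP,GRH}.

We have $d_x\psi_z(\zeta)\xi=\omega(\zeta,\xi(x))$, so $\psi_z$ is a $C^1$ diffeomorphism on a disc of uniform size about $z$. The charts conjugate the flow to linear maps. It follows that $\psi_z$ is a global diffeomorphism. Flowing backwards for a time $O(\log r)$ shows that $d\psi_z$ and its inverse have norm at most $r^C$ on $\{|\psi_z|\le r\}$, for $r\ge2$. Finally, $N^u$ is constant in the chart $\psi_z$, because its transpose $N^s$ commutes with unstable holonomy transport.

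\subsection*{Rectangles with one long side}

\begin{prop}\label{prop:rho}
If $L$ acts on $\im N^u$ as multiplication by a constant $\rho$, then $\rho=0$.
\end{prop}

\begin{proof}
Fix $z$ and use $\psi_z$ to regard $W^u(z)$ as a vector space. Choose constant vectors $e,e'$ with $Ne'=e\ne0$ and $Ne=0$. Choose a short curve $y(v)$, $0\le v\le v_0$, in $W^s(z)$ with $y(0)=z$ and $\omega(e,\dot y(0))\neq0$. Let $\Hol_v$ be the stable holonomy along this curve from $W^u(z)$ to $W^u(y(v))$. For all $v\le v_0$ it is defined on a small closed ball $D$ about the origin. Put $D_r=D+[-r,r]e$.

Suppose that $\Hol_v$ is defined on $D_r$ for $v\le v_1$. For a closed invariant form $\eta$ and $x\in D_r$, let $\Delta_\eta(x,v)$ be the $\eta$-area of the rectangle with base sides $[0,x]$ and $y|[0,v]$. For a constant vector $\zeta$, the derivative $\partial_\zeta\Delta_\eta$ is the integral of $\eta(\zeta(v),\partial_vR)$ over the vertical through $x$, where $\zeta(v)$ is the transport of $\zeta$. Transport commutes with $N$, so
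\[
\partial_e\Delta_\tau=0,\qquad \partial_e\Delta_\omega=\partial_{e'}\Delta_\tau,\qquad \partial_e\Delta_{d\lambda}=\rho\,\partial_e\Delta_\omega.
\]
By the first equation $\Delta_\tau$ is invariant under translation along $e$, and therefore so is $\partial_{e'}\Delta_\tau$. Writing $q=\partial_e\Delta_\omega$, we obtain
\begin{equation}\label{eq:affine}
\begin{aligned}
\Delta_\omega(x+se,v)&=\Delta_\omega(x,v)+s\,q(x,v),\\
\Delta_{d\lambda}(x+se,v)&=\Delta_{d\lambda}(x,v)+\rho s\,q(x,v)
\end{aligned}
\end{equation}
for $x\in D$ and $|s|\le r$.

The same formulas hold if we prolong $y|[0,v]$ slightly in an arbitrary stable direction. Differentiating the first of them along such prolongations shows that $\psi_{y(v)}(\Hol_v(x+se))$ is an affine function of $s$. Its value and derivative at $s=0$ are uniformly bounded. Hence
\begin{equation}\label{eq:linear}
|\psi_{y(v)}\circ\Hol_v|\le C(1+r)\quad\text{on }D_r.
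\end{equation}
By \eqref{eq:cont}, $\Hol_v$ is therefore defined on $D_r$ for all $r$ and all $v\le v_0$, and \eqref{eq:affine} and \eqref{eq:linear} hold throughout.

If $v_0$ and $D$ are small, then $q(\cdot,v_0)$ does not vanish on $D$. Suppose that $\rho\neq0$. By \eqref{eq:affine}, for large $r$ and one of the two sets $Q=D\pm re$, the time shift of $\Hol_{v_0}$ is at least $cr$ on $Q$. The set $Q$ contains a disc of radius $r^{-C}$, and by \eqref{eq:linear} its image lies in a disc of radius $r^C$. By (H2),
\[
e^{hcr}r^{-C}\le m(\Hol_{v_0}Q)\le r^C,
\]
which is false for large $r$.
\end{proof}

\subsection*{Rectangles with two long sides}

For the rest of the section suppose that $d\lambda=0$. Then the verticals of a rectangle lie in strong stable leaves, so horizontals and verticals play symmetric roles.

\begin{defn}
The form $\tau$ has \emph{small areas} if there is a constant $C$ such that $|\int_R\tau|\le C(\log r)^C$ whenever $r\ge3$ and the four sides of the rectangle $R$ have length at most $r$.
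\end{defn}

\begin{lem}\label{lem:small}
If $\tau$ is exact, then it has small areas. The same is true if $\Sigma$ is the mapping torus of $f:M\to M$, with $\lambda=dt$, and the restriction of $\tau$ to $M$ is exact.
\end{lem}

\begin{proof}
In both cases we must bound the integral of a primitive $\beta$ over an arc $\gamma$ of length at most $r$ in a strong leaf. We treat stable arcs, since unstable arcs are similar.

In the first case choose $T=O(\log r)$ so that $\phi_T\gamma$ has length at most one. The form $\tau$ vanishes on the surface swept out by $\gamma$ under the flow. So $\int_\gamma\beta=\int_{\phi_T\gamma}\beta+O(T)=O(\log r)$.

In the second case we may assume that the rectangle lies in $M$. The form $(f^*-1)\beta$ is closed. By adding a closed form to $\beta$ we can arrange that its class lies in the generalized kernel of $f^*-1$ on $H^1(M;\R)$. Then $(f^*-1)^k\beta$ is the differential of a bounded function for some $k$. So the sequence $b_i=\int_{f^i\gamma}\beta$ has uniformly bounded $k$-th differences. It is uniformly bounded for $i\ge C\log r$, and therefore $b_0=O((\log r)^k)$.
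\end{proof}

\begin{prop}\label{prop:five}
If $d\lambda=0$ and $\dim\Sigma=5$, then $\tau$ does not have small areas.
\end{prop}

\begin{proof}
Suppose that it does. Fix $K>\mu'/\mu$. Fix also $\delta>0$ so small that, in any rectangle with one horizontal and one vertical of length at most $2\delta$, holonomy transport changes lengths by a factor between $1/2$ and $2$.

Let $r$ be large. Take curves of length $r$ in $W^u(z)$ and $W^s(z)$ which start at $z$ and are orthogonal to $I^u$ and $I^s$ respectively. Build the rectangle on these base sides by increasing $v$ from $0$. Stop as soon as some horizontal has length $r^K$ or some vertical has length $r$. By \eqref{eq:cont} this moment is reached. Call the resulting rectangle $R$.

Consider $\phi_tR$ for $|t|\le(K/\mu)\log r$. By \eqref{eq:shear} and the bound on the shear of $d\phi_t$, its horizontals and verticals make angles at least $c/\log r$ with $I^u$ and $I^s$. The form $\tau$ pairs the lines $E^u/I^u$ and $E^s/I^s$ nondegenerately. So on $\phi_tR$ the function $\tau(\partial_u,\partial_v)$ has constant sign, and
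\[
|\tau(\partial_u,\partial_v)|\ge c(\log r)^{-2}|\partial_u|\,|\partial_v|.
\]
Call a subrectangle of $\phi_tR$ a \emph{box} if it has a horizontal and a vertical of length $\delta$. The $\tau$-area of a box has absolute value at least $c(\log r)^{-2}$. The $\tau$-area of $\phi_tR$ does not depend on $t$, and its absolute value is at most $C(\log r)^C$. Hence there is an integer $k\le(\log r)^C$ such that $\phi_tR$ does not contain $k$ boxes with non-overlapping parameter domains. We deduce:
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{If some horizontal of $\phi_tR$ has length at least $k\delta$, then some vertical has length at most $2\delta$, and every horizontal has length at least $\delta/2$.}
\end{equation}
To see this, take $k$ non-overlapping arcs of length $\delta$ on the given horizontal, and consider the strips formed by the verticals through them. A strip containing a vertical longer than $2\delta$ contains a box. So in one of the strips all verticals have length at most $2\delta$. By the choice of $\delta$, all horizontals of that strip have length at least $\delta/2$. This proves \eqref{eq:star}. It also holds with horizontals and verticals interchanged.

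Let $t<0$ be the time at which the longest horizontal of $\phi_tR$ has length $k\delta$. It lies in the permitted range. By \eqref{eq:star} the base horizontal has length at least $\delta/2$ at that time, so $e^{\mu|t|}\le2r/\delta$. Hence every horizontal of $R$ has length at most
\[
k\delta\,(2r/\delta)^{\mu'/\mu}<r^K.
\]
So the construction stopped because a vertical reached length $r$.

Now let $t'>0$ be the time at which the longest vertical of $\phi_{t'}R$ has length $k\delta$. It too lies in the permitted range, and $t'\to\infty$ as $r\to\infty$. By the interchanged form of \eqref{eq:star}, every vertical of $\phi_{t'}R$ has length at least $\delta/2$. So every vertical of $\phi_tR$ has length at least $e^{\mu t'}\delta/2>2\delta$. This contradicts \eqref{eq:star} at time $t$.
\end{proof}

\begin{prop}\label{prop:pinched}
If $d\lambda=0$ and $\phi_t$ is $1/2$-pinched, then $\tau$ does not have small areas.
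\end{prop}

\begin{proof}
We first show, by an argument of Brin \cite{Brin}, that rectangles always exist. A path of length $\ell$ in a strong leaf has bounded length after time $a^{-1}\log(1+\ell)$. So transport along it has norm at most $C(1+\ell)^\kappa$, where $\kappa=A/a-1<1$. Suppose that a rectangle has base sides of length at most $r$, where $r\ge1$. The lengths $\ell_u$ and $\ell_s$ of its longest horizontal and vertical then satisfy
\[
\ell_u\le Cr(1+\ell_s)^\kappa,\qquad \ell_s\le Cr(1+\ell_u)^\kappa.
\]
Hence both are at most $Cr^{1/(1-\kappa)}$. By \eqref{eq:cont}, any two base sides span a rectangle, and stable holonomies are diffeomorphisms between entire unstable leaves.

The bundle $\ker N^u$ has constant rank. In the affine charts it is tangent to a foliation by parallel proper affine subspaces, which we call \emph{kernel leaves}. Stable holonomies preserve this foliation. Fix $z_0$ and a kernel leaf $K_0\subset W^u(z_0)$ not containing $z_0$. For a path in $W^s(z_0)$ starting at $z_0$, define its \emph{area} to be the $\tau$-area of the rectangle that it spans with a curve from $z_0$ to $K_0$. This does not depend on the curve, because rectangles with horizontals in kernel leaves have zero $\tau$-area. Areas add under concatenation, if $K_0$ is carried along by holonomy.

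Fix a small $\varepsilon>0$. Given $z_j$ and $K_j$, choose $t_j$ so that the leaf distance from $\phi_{t_j}z_j$ to $\phi_{t_j}K_j$ is $\varepsilon$. A shortest segment between them ends orthogonally to $\ker N^u$. So its initial unit tangent $\zeta$ satisfies $\tau(\zeta,\xi)\ge c$ for some unit vector $\xi\in E^s$. Move $\phi_{t_j}z_j$ a distance $\varepsilon$ along the geodesic of its stable leaf in the direction $\xi$, and apply $\phi_{-t_j}$. This gives a path from $z_j$ to a point $z_{j+1}$, and we let $K_{j+1}$ be the holonomy image of $K_j$. By uniform continuity this step has area at least $c\varepsilon^2/2$.

After $k$ steps the total area is at least $kc\varepsilon^2/2$. On the other hand, choose $j<k$ with $t_j$ maximal and apply $\phi_{t_j}$. The whole path then has length at most $k\varepsilon$, and $\phi_{t_j}z_j$ is at distance $\varepsilon$ from $\phi_{t_j}K_j$. So the total area is the difference of the $\tau$-areas of two rectangles with base sides of length at most $k$. All their sides have length at most $Ck^{1/(1-\kappa)}$. If $\tau$ had small areas, the total area would be at most $C(\log k)^C$, which is false for large $k$.
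\end{proof}

\section{Proofs of the main results}

\subsection*{Proof of Theorem A}

Let $\tau=d\beta$ be continuous and invariant. After subtracting a multiple of $d\lambda$ we may assume that $\int_\Sigma\beta\wedge\omega^2=0$. If now $\tau=0$, we are done. Otherwise $N$ is nonzero, and it is nilpotent by Lemma \ref{lem:nil}. By Theorem \ref{thm:parallel}, $N$ vanishes nowhere and $\tau$ is parallel.

The map $N^u$ has rank one, with kernel and image $I^u$. So the identity $\tr(N^uL^u)=0$ says that $L^u$ preserves $I^u$. By transitivity it acts on $I^u$ by a constant, and this constant is zero by Proposition \ref{prop:rho}. Reversing time, $L^s$ vanishes on $I^s$. Now $I^s$ is the annihilator of $I^u$ and $L^s$ is the transpose of $L^u$. So $L^u$ induces zero on $E^u/I^u$.

It follows that $L^u=\kappa N^u$ for a continuous invariant function $\kappa$, which must be constant. Thus $d\lambda=\kappa\tau$. If $\kappa=0$, then Lemma \ref{lem:small} contradicts Proposition \ref{prop:five}. So $\kappa\neq0$, and $\tau$ is a multiple of $d\lambda$. \qed

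\subsection*{Proof of Corollary B}

(1) Let $f$ be an Anosov symplectomorphism of $(M^4,\omega)$. Passing to a power, we may assume that $M$ is connected. Let $\tau$ be a continuous exact $f$-invariant $2$-form. By transitivity, $\tau\wedge\omega$ and $\tau\wedge\tau$ are constant multiples of $\omega^2$. They integrate to zero, so they vanish, and $N$ is nilpotent.

Both forms extend to closed invariant forms on the mapping torus, which is stabilized by $dt$. If $\tau\ne0$, then it is parallel by Theorem \ref{thm:parallel}, and it has small areas by the second part of Lemma \ref{lem:small}. This contradicts Proposition \ref{prop:five}.

(2) The form $\Phi^*d\lambda_2=d(\Phi^*\lambda_2)$ is continuous and exact. In a flow box for $\lambda_1$ it is pulled back from the local space of orbits, so it is invariant. Theorem A applies.

(3) If $\omega$ is exact and $\lambda$ stabilizes it, then $\omega=d(\kappa\lambda)$ for a constant $\kappa\ne0$ by Theorem A. So $\omega$ is of contact type for the orientation given by $\kappa\lambda\wedge\omega^2$. Conversely, a contact primitive of $\omega$, or its negative, is a stabilizing form. \qed

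\subsection*{Proof of Theorem C}

For a $1/2$-pinched structure the weak bundles are $C^1$, and the Kanai connection $\nabla$ is defined. It is flow invariant and satisfies $\nabla\omega=0$, $\nabla F=0$ and $\nabla_F=\mathcal L_F$. Its parallel transport of $E^u$ along weak stable leaves, and of $E^s$ along weak unstable leaves, is holonomy transport \cite[Section 2]{MP}. By Kanai's lemma (\cite{Kanai}; see the proof of \cite[Lemma 3.1]{MP}), every continuous invariant covariant $3$-tensor annihilated by $F$ is zero. If $\tau$ is an invariant $2$-form of class $C^1$, this applies to $\nabla\tau$. So $\tau$ is parallel.

Suppose that $\lambda$ is contact. We may replace $\omega$ by $d\lambda$, changing the orientation if necessary, so that $L=\mathrm{Id}$. Let $\tau$ be exact. After subtracting a multiple of $d\lambda$, the endomorphism $N$ is nilpotent by Lemma \ref{lem:nil}. Proposition \ref{prop:rho} with $\rho=1$ then forces $N=0$.

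Suppose that $\lambda$ is closed. For exact $\tau$, Lemma \ref{lem:nil} again shows that $N$ is nilpotent, and Lemma \ref{lem:small} and Proposition \ref{prop:pinched} force $N=0$. The assertion about symplectomorphisms follows in the same way. In that case nilpotency comes from $\int_M\tau^j\wedge\omega^{n-1-j}=0$ for $j\ge1$, as in the proof of Corollary B(1).

Finally, suppose that $(\Sigma,\omega)$ is $1/2$-pinched, that $\omega$ is exact, and that $\lambda$ is any stabilizing form. Applying Lemma \ref{lem:nil} to $\omega-\kappa\,d\lambda$ for a suitable constant $\kappa$ shows that $\mathrm{Id}-\kappa L$ is nilpotent. So $L$ is invertible and $\lambda$ is a contact form. By the first case, $\omega$ is a constant multiple of $d\lambda$. \qed

\end{document}
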